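\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\sep}{\preceq}
\newcommand{\E}{\mathrm{E}_r}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\Gr}{\Gamma^{\langle r\rangle}}
\newcommand{\car}{\operatorname{car}}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\large \bf The sharp threshold for the real-rootedness of\\
the local $h$-polynomials of edgewise subdivisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Zhang and Leander proved that the local $h$-polynomial of the $r$th edgewise subdivision of a simplex has only real zeros. Athanasiadis extended this to every triangulation of the simplex with $n$ vertices, provided that $r\ge n$. We show that the statement holds for every triangulation if and only if $r\ge n-3$ and $(n,r)\ne(4,1)$. We also show that it holds for a given triangulation whenever $r$ is at least the degree of its $h$-polynomial.

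\medskip
\noindent \emph{AMS Classification 2020:} 26C10, 05E45, 05A15

\section{Introduction}

This paper determines the pairs $(n,r)$ for which the $r$th edgewise subdivision of every triangulation of the $(n-1)$-dimensional simplex has a real-rooted local $h$-polynomial.

We begin with the definitions. If a simplicial complex $\Delta$ of dimension $d-1$ has $f_{i-1}$ faces with $i$ vertices, then its \emph{$h$-polynomial} is $h(\Delta,x)=\sum_{i=0}^d f_{i-1}x^i(1-x)^{d-i}$. Throughout, $V$ is a set with $n\ge1$ elements, and a \emph{triangulation} $\Gamma$ of the simplex $2^V$ is a geometric triangulation, not necessarily regular. Write $\Gamma_F$ for its restriction to $F\subseteq V$. Stanley's \emph{local $h$-polynomial} is
\[
\ell_V(\Gamma,x)=\sum_{F\subseteq V}(-1)^{n-|F|}h(\Gamma_F,x)=\sum_{i=0}^n\ell_ix^i .
\]
Its coefficients are nonnegative integers with $\ell_0=0$ and $\ell_i=\ell_{n-i}$, see \cite{Stanley}.

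Let $\Gr$ denote the $r$th edgewise subdivision of $\Gamma$. Zhang \cite{Zhang} and Leander \cite{Leander} independently proved Athanasiadis' conjecture that $\ell_V(\Gr,x)$ is real-rooted for all $r$ when $\Gamma=2^V$ is the trivial triangulation. For later work on the underlying Smirnov word polynomials, see \cite{Alex,BV}. Athanasiadis \cite{Ath} proved that $\ell_V(\Gr,x)$ is real-rooted for \emph{every} $\Gamma$ when $r\ge n$, and showed by example that some restriction on $r$ is needed. To our knowledge, $r\ge n$ is the best bound so far. Our main result gives the exact range.

\begin{thm}\label{main}
Let $n$ and $r$ be positive integers. The polynomial $\ell_V(\Gr,x)$ has only real zeros for every triangulation $\Gamma$ of $2^V$ if and only if
\[
r\ge n-3\qquad\text{and}\qquad (n,r)\neq(4,1).
\]
\end{thm}

Here the zero polynomial counts as real-rooted. The proof uses two further results. The first contains the real-rootedness theorems of Zhang and Leander, where $\deg h(\Gamma,x)=0$, and of Athanasiadis, since always $\deg h(\Gamma,x)\le n-1$. Degree bounds of this kind for ordinary $h$-polynomials are due to Jochemko \cite{Joch}.

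\begin{thm}\label{degree}
If $r\ge\deg h(\Gamma,x)$, then $\ell_V(\Gr,x)$ has only real zeros.
\end{thm}

The second concerns $\Gamma$ itself. For regular triangulations it follows from Stanley's unimodality theorem \cite{Stanley}. For general triangulations, Larson and Stapledon \cite{LS} proved that $\ell_2\ge\ell_1$, and we extend their argument.

\begin{thm}\label{lower}
For every triangulation $\Gamma$ of $2^V$ the following hold.
\begin{enumerate}
\item[\rm(a)] $\ell_i\ge\ell_1$ for $1\le i\le n-1$.
\item[\rm(b)] If $n\ge5$ and $\ell_2>0$, then $\ell_3>0$.
\end{enumerate}
\end{thm}

As in \cite{Ath}, we write $\ell_V(\Gr,x)$ as a nonnegative combination of polynomials that do not depend on $\Gamma$. A common interlacer for these polynomials gives Theorem \ref{degree}. For $r=n-2$ and $r=n-3$ some summands have the wrong sign at the zeros of our interlacer. Theorem \ref{lower} and the integrality of the $\ell_i$ show that other summands outweigh them.

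\section{Proof of Theorem \ref{degree}}

This section sets up the expansion of $\ell_V(\Gr,x)$, recalls the facts on interlacing that we need, and then orders the summands of the expansion by interlacing.

Let $\E$ be the linear operator on power series that sends $z^{k}$ to $x^{k/r}$ if $r\mid k$, and to $0$ otherwise. Put
\[
A=1+z+\dots+z^{r-1},\qquad B=A-1,\qquad C=zA=B+z^r,\qquad \tr{a,b,c}=\E(A^aB^bC^c).
\]
By \cite{BW,BR} we have $h(\Gamma_G^{\langle r\rangle},x)=\E\big(A^{|G|}h(\Gamma_G,z)\big)$ for $G\subseteq V$. Inclusion--exclusion gives $h(\Gamma_G,z)=\sum_{F\subseteq G}\ell_F(\Gamma_F,z)$, where the empty face contributes $1$. Therefore
\[
\ell_V(\Gr,x)=\E\Big(\sum_{F\subseteq V}\ell_F(\Gamma_F,z)A^{|F|}B^{n-|F|}\Big).
\]
Set $L=\tr{0,n,0}$ and $c_{m,j}=\sum_{|F|=m}[z^j]\ell_F(\Gamma_F,z)$. Then
\begin{equation}\label{expand}
\ell_V(\Gr,x)=L+\sum_{m=2}^n\sum_{j=1}^{m-1}c_{m,j}\tr{m-j,n-m,j},
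\end{equation}
where the $c_{m,j}=c_{m,m-j}$ are nonnegative integers. This is a form of the expansion in \cite[Sections 3 and 5]{Ath}, and $L$ is the polynomial treated in \cite{Leander,Zhang}.

Let $f$ and $g$ be real-rooted with nonnegative coefficients, with zeros $\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$ respectively. We write $f\sep g$ if $\deg g-\deg f\in\{0,1\}$ and $\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$. By convention $0\sep f$ and $f\sep0$. A sequence $(f_i)$ is \emph{interlacing} if $f_i\sep f_j$ whenever $i<j$. The following facts are standard, see \cite[Section 7.8]{Branden} and \cite[Section 3]{Wagner}.
\begin{enumerate}
\item[(I1)] If $f\sep g$, then $g\sep xf$.
\item[(I2)] For $f\ne0$, the sets $\{g:f\sep g\}$ and $\{g:g\sep f\}$ are convex cones.
\item[(I3)] If $f_1\sep f_2\sep\dots\sep f_k$ are nonzero and $f_1\sep f_k$, then $(f_1,\dots,f_k)$ is interlacing.
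\end{enumerate}

\begin{lem}[{\cite[Theorem 2.2]{Zhang}}]\label{zhang}
Let $f(z)=\sum_{i=0}^{r-1}z^if_i(z^r)$ have nonnegative coefficients, and let $1\le k\le r-1$. If $(f_{r-1},\dots,f_0)$ is interlacing, then the corresponding sequence for $(1+z+\dots+z^k)f(z)$ is interlacing.
\end{lem}

Assume that $r\ge2$. By (I1), multiplication by $z$ preserves the same property, as noted in \cite[Lemma 2.2]{Ath}. Since $\E(z^jf)=xf_{r-j}$ for $1\le j\le r$, it follows that for any product $g$ of factors $z,A,B$ the sequence
\begin{equation}\label{sections}
(g_0,g_1,\dots,g_r),\qquad g_j=\E(z^jg),
\end{equation}
is interlacing. We order the triples of nonnegative integers with sum $n$ by letting $(a,b,c)\le(a',b',c')$ if $a\ge a'$ and $c\le c'$.

\begin{lem}\label{sandwich}
Let $a+b+c=n$ and $1\le k\le\min(a,r)$. If $(a,b,c)\le\mathbf v\le\mathbf w\le(a-k,b,c+k)$, then $\tr{\mathbf v}\sep\tr{\mathbf w}$.
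\end{lem}

\begin{proof}
In the notation of \eqref{sections}, we have $\E(Bg)=g_1+\dots+g_{r-1}$, $\E(Ag)=g_0+\E(Bg)$ and $\E(Cg)=\E(Bg)+g_r$. Hence $\E(Ag)\sep\E(Bg)\sep\E(Cg)$ by (I2). Applying \eqref{sections} to $Ag$ also gives $\E(Ag)\sep\E(Cg)$.

Pass from $(a,b,c)$ to $(a-k,b,c+k)$ through $\mathbf v$ and $\mathbf w$, in steps that replace one $A$ by $B$ or one $B$ by $C$. Consecutive polynomials in this chain interlace. A product that contains $A$ or $C$ has $r$ consecutive positive coefficients, so $L$ is the only member that can vanish. If it does, we delete it; its two neighbours still interlace. The first member interlaces the last by \eqref{sections}, so (I3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
As $h(\Gamma,x)=\sum_F\ell_F(\Gamma_F,x)$, every $\ell_F(\Gamma_F,x)$ has degree at most $r$. This settles the case $r=1$. Let $r\ge2$ and $k=\min(n,r)$. By the symmetry of the $c_{m,j}$, every triple $(a,b,c)$ with a nonzero coefficient in \eqref{expand} satisfies $a,c\le k$. Thus it lies between $(k,n-k,0)$ and $(0,n-k,k)$. Lemma \ref{sandwich} and (I2) give $\tr{k,n-k,0}\sep\ell_V(\Gr,x)$.
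\end{proof}

\section{Proof of Theorem \ref{lower}}

We use Stanley's local face module, in the setting of Larson and Stapledon \cite{LS}. The \emph{carrier} $\car(G)$ of $G\in\Gamma$ is the smallest face of $2^V$ that contains $G$, and $G$ is \emph{interior} if $\car(G)=V$. We have $\car(G)=\bigcup_{v\in G}\car(v)$ and $|G|\le|\car(G)|$.

Let $\Bbbk$ be any field of characteristic $2$. Let $K=\Bbbk(a_{i,v})$, with one indeterminate for each vertex $v$ of $\Gamma$ and each $i\in\car(v)$. In the face ring $K[\Gamma]$, put $x^G=\prod_{v\in G}x_v$ and $\theta_i=\sum_{v:\,i\in\car(v)}a_{i,v}x_v$. The \emph{local face module} $\mathcal M=\bigoplus_s\mathcal M^s$ is the image in $K[\Gamma]/(\theta_i:i\in V)$ of the ideal generated by the $x^G$ with $G$ interior. Then $\dim_K\mathcal M^s=\ell_s$ by \cite[Theorem 4.6]{Stanley}.

\begin{lem}[{\cite[Section 2.2, Lemmas 2.8 and 2.9, Corollary 3.3]{LS}}]\label{module}
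\leavevmode
\begin{enumerate}
\item[\rm(i)] There is a nondegenerate symmetric bilinear form $(\cdot,\cdot)$ on $\mathcal M$ that pairs $\mathcal M^s$ with $\mathcal M^{n-s}$ and satisfies $(gu,u')=(u,gu')$ for $g\in K[\Gamma]$. Its values on monomials with interior support lie in $\mathbb F_2(a_{i,v})$.
\item[\rm(ii)] The $x^G$ with $G$ interior span $\mathcal M$. So do the monomials whose support is interior and has no vertex $v$ with $|\car(v)|=1$.
\item[\rm(iii)] Let $s\le n/2$ and let $G$ be an interior face with $n-s$ vertices. Suppose that $\varphi:V\to G$ takes each value at most twice and that $i\in\car(\varphi(i))$ for all $i$. Let $\mu=(x^G)^2/\prod_{i\in V}x_{\varphi(i)}$, a monomial of degree $n-2s$. Then for all $u\in\mathcal M^s$,
\[
\Big(\prod_{i\in V}\frac{\partial}{\partial a_{i,\varphi(i)}}\Big)(u,\mu u)=(u,x^G)^2 .
\]
\end{enumerate}
\end{lem}

Part (iii) comes from an identity conjectured by Papadakis and Petrotou and proved by Karu and Xiao \cite{KX}. The use of Hall's theorem below is taken from \cite{LS}. The new step in (a) is to multiply by a generic form and differentiate with respect to its coefficients.

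\begin{proof}[Proof of Theorem \ref{lower}]
(a) Let $2\le i\le n-1$. Take $\Bbbk=\mathbb F_2(c_\nu)$, with one indeterminate for each monomial $\nu$ of degree $i-1$ in the $x_v$, and put $\omega=\sum_\nu c_\nu\nu$. It suffices to show that multiplication by $\omega$ is injective on $\mathcal M^1$.

Let $u=\sum_vu_vx_v\in\mathcal M^1$ be nonzero, where $v$ ranges over the interior vertices. By (i) and (ii), there is an interior face $G$ with $n-1$ vertices and $(u,x^G)\neq0$. By Hall's theorem, the sets $\car(v)$ with $v\in G$ have distinct representatives. The remaining element of $V$ lies in one of these sets. This gives a map $\varphi$ as in (iii), so $(u,\mu u)\ne0$ for a monomial $\mu$ of degree $n-2$. Write $\mu=\nu_0\mu'$ with $\deg\nu_0=i-1$. Since the characteristic is $2$,
\[
(u,\nu\mu'u)=\sum_vu_v^2\,(x_v,\nu\mu'x_v)
\]
for every $\nu$. The derivation $\partial/\partial c_{\nu_0}$ annihilates squares and $\mathbb F_2(a_{i,v})$, so it annihilates this sum. Hence $\frac{\partial}{\partial c_{\nu_0}}(u,\omega\mu'u)=(u,\mu u)\ne0$, and $\omega u\ne0$.

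(b) Let $u\in\mathcal M^2$ be nonzero. We show that $x_vu\ne0$ for some vertex $v$. Choose a monomial $\nu$ of degree $n-2$ in the second spanning set of (ii) with $(u,\nu)\ne0$. If $\nu=x_v\nu'$ and $\nu'$ has interior support, then $(x_vu,\nu')\ne0$ and we are done.

Otherwise $\nu=x^G$ for a minimal interior face $G$. For each $v\in G$, choose $i_v\in\car(v)$ that lies in the carrier of no other vertex of $G$. Two elements of $V$ remain. Each lies in some $\car(v)$ with $v\in G$, and each such $\car(v)$ contains one of them because $|\car(v)|\ge2$. As $|G|\ge2$, they can be assigned to two distinct vertices of $G$. Together with $i_v\mapsto v$, this gives a map $\varphi$ as in (iii). Thus $\mu u\ne0$ for a monomial $\mu$ of degree $n-4\ge1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat $r=n-2$ and $r=n-3$, by finding points at which $\ell_V(\Gr,x)$ alternates in sign. We then show that two particular summands obstruct real-rootedness when $r\le n-4$. Until the final proof we assume that $r\ge2$, and we write
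\[
p_j=\E(z^jA^n),\qquad P_m=\sum_{j=1}^{m-1}\tr{m-j,n-m,j},\qquad P=P_n,\qquad Q=P_2 .
\]
Note that $p_{j+r}=xp_j$, that $p_j=\tr{n-j,0,j}$ for $j\le n$, and that $P=p_1+\dots+p_{n-1}$. The identity $(1-z^r)B=C-z^rA$ gives
\begin{equation}\label{mix}
(1+t)\tr{a,b+1,c}=t\tr{a+1,b,c}+\tr{a,b,c+1}\qquad\text{at }x=-t .
\end{equation}
Let $T=rx\frac{d}{dx}$ and $F_{m,j}=\E\big(z^j/(1-z)^m\big)=\E(z^jA^m)/(1-x)^m$. Since $\E\circ z\frac d{dz}=T\circ\E$,
\begin{equation}\label{diff}
mF_{m+1,j+1}=(T-j)F_{m,j},\qquad mF_{m+1,j}=(T+m-j)F_{m,j}.
\end{equation}

\begin{lem}\label{signs}
Let $n\ge4$, and let $f$ have nonnegative coefficients, with $f(0)=0$ and $x^nf(1/x)=f(x)$. Let $0<t_1<\dots<t_{n-3}$ satisfy $t_kt_{n-2-k}=1$. If $(-1)^{k+1}f(-t_k)\ge0$ whenever $t_k\le1$, then $f$ is real-rooted.
\end{lem}

\begin{proof}
By symmetry the inequality holds for all $k$. Put $t_0=0$ and $g=f/x$. Then $\deg g\le n-2$ and $(-1)^kg(-t_k)\ge0$ for $0\le k\le n-3$. Adding $\varepsilon\prod_{k=1}^{n-3}(2x+t_{k-1}+t_k)$ with $\varepsilon>0$ makes these inequalities strict. The sum has at least $n-3$ real zeros, so it is real-rooted. Now let $\varepsilon\to0$.
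\end{proof}

For $n\in\{r+2,r+3\}$ we define
\[
S=\tr{r+1,n-r-2,1},\qquad q=\E(zA^{r+2}).
\]
If $n=r+2$, then $S=q$. If $n=r+3$, then $B=A-1=C-z^r$ gives
\begin{equation}\label{p12}
p_1=S+q,\qquad p_2=S+xq .
\end{equation}
In both cases Lemma \ref{sandwich}, with $k=r$, shows that
\begin{equation}\label{good}
S\sep\tr{a,b,c}\qquad\text{if }a+b+c=n\text{ and }1\le a,c\le r+1 .
\end{equation}

\begin{lem}\label{simple}
The zeros of $q$ and of $S$ are simple. They are $0>-\kappa_1>\dots>-\kappa_{r-1}$ and $0>-\sigma_1>\dots>-\sigma_{n-3}$ respectively, where $\sigma_k\sigma_{n-2-k}=1$. If $n=r+3$, then $\sigma_1<\kappa_1<\sigma_2$ and
\begin{equation}\label{R}
R:=(r+2)\frac Sq=(r-1)(1+x)+r\sum_{i=1}^{r-1}u_i,\qquad u_i=\frac{(1+\kappa_i)x}{x+\kappa_i}.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $q$ has degree $r$ and vanishes at $0$, and
\begin{equation}\label{y}
\frac{q}{(1-x)^{r+2}}=\sum_{i\ge1}y_ix^i,\qquad y_i=\binom{ri+r}{r+1}.
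\end{equation}
This series equals $\psi_r/(r+1)!$, where $\psi_0=rx/(1-x)^2$ and $\psi_k=(T+k)\psi_{k-1}$. Each $\psi_k$ is a rational function that vanishes at $0$ and $\infty$ and has its only pole at $1$. The function $t^{k/r}\psi_{k-1}(-t)$ has derivative $t^{k/r-1}\psi_k(-t)/r$. It tends to $0$ as $t\to0$, and also as $t\to\infty$ if $k<r$. By Rolle's theorem, $\psi_k$ has at least $\min(k,r-1)$ distinct negative zeros. This proves the claim about $q$.

Let $n=r+3$. By \eqref{diff} we have $(r+2)F_{n,2}=(T-1)F_{r+2,1}$, which by \eqref{p12} reads
\begin{equation}\label{Sq}
(r+2)S=(1-x)Tq+\big((r^2+r-1)x-1\big)q .
\end{equation}
Dividing by $q$ and using $x(1-x)/(x+\kappa_i)=u_i-x$ gives \eqref{R}. The function $R$ increases between its poles, is positive at $0$, and tends to $-\infty$ as $x\to-\infty$. So it has exactly one zero in each of the $r$ intervals into which the points $-\kappa_i$ cut the negative axis.

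Finally, the symmetry of $A$ and $B$ gives $x^{n-1}S(1/x)=S(x)$ for both values of $n$. Hence $\sigma_k\sigma_{n-2-k}=1$.
\end{proof}

When a zero $-t=-\sigma_k$ of $S$ is fixed, we write $\wh G=(-1)^{k+1}G(-t)$. Thus $S\sep G$ implies $\wh G\ge0$. The summand $L$ is not covered by \eqref{good}, and the next lemma bounds its contribution.

\begin{lem}\label{absorb}
Let $n\in\{r+2,r+3\}$ and $t=\sigma_k\le1$. Then $\wh p_{n-r}\ge0$ and $(1+t)^n\wh L\ge-t\,\wh p_{n-r}$.
\end{lem}

\begin{proof}
Iterating \eqref{mix} gives $(1+t)^n\wh L=\sum_{j=0}^n\binom njt^{n-j}\wh p_j$. By \eqref{good}, $\wh p_j\ge0$ for $n-r-1\le j\le r+1$. The term $j=n$ equals $-t\,\wh p_{n-r}$. The terms $j=0$ and $j=r$ add up to $\big(\binom nrt^{n-r}-t^{n-1}\big)\wh p_r\ge0$. This settles the case $n=r+2$.

If $n=r+3$, then \eqref{p12} gives $\wh p_2=-t\,\wh p_1=\wh p_{r+1}$. So the terms $j=1$, $r+1$ and $r+2$ add up to $\big(\binom n2t^2-nt^{n-2}-nt^2\big)\wh p_{r+1}$, which is nonnegative because $n\ge5$.
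\end{proof}

For $n=r+3$, the summands $p_1$ and $p_{n-1}$ also fall outside \eqref{good}. The key step is to treat them inside the full sum $P$.

\begin{thm}\label{key}
Let $n=r+3$ and $t=\sigma_k\le1$. If $k\ge2$ or $r\ge11$, then $\wh P\ge0$ and $\wh P+\wh L\ge0$.
\end{thm}

\begin{proof}
The hypotheses force $r\ge3$. We first compute $P/q$ at $x=-t$. We have $P/(1-x)^n=F_{n+1,1}-F_{n+1,n}=F_{n+1,1}-xF_{n+1,3}$. By \eqref{diff},
\[
nP=Tp_1+(n-1)p_1-x(Tp_2-2p_2)+\frac{rnx}{1-x}(p_1-xp_2).
\]
Substitute \eqref{p12} and eliminate $Tq$ by \eqref{Sq}. At a zero of $S$ this gives
\[
nP=(1-x)TS+\big((r+3)(1+x^2)+2(r+1)x\big)q .
\]
Since $x(1-x)u_i'=u_i-u_i^2$, at a zero of $R$ we also have
\[
(r+2)(1-x)\frac{TS}{q}=rx(1-x)R'=-r(r-1)(1+x^2)-r^2\sum_iu_i^2 .
\]
Put $U_i=ru_i(-t)$, so that $\sum_iU_i=-(r-1)(1-t)$ by \eqref{R}. The last two displays yield
\begin{equation}\label{Pq}
-(r+2)(r+3)\frac{P(-t)}{q(-t)}=\sum_iU_i^2+2(r+1)(r+2)t-6(r+1)(1+t^2).
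\end{equation}
We claim that
\begin{equation}\label{claim}
\sum_iU_i^2+(r-1)(r+2)t\ge6(r+1).
\end{equation}

Suppose that $k\ge2$. Then $t>\kappa_1$, so $U_1>r$. Using $U_i^2\ge-4U_i-4$ for $2\le i\le r-1$, we get
\[
\sum_iU_i^2\ge r^2+4\big(r+(r-1)(1-t)\big)-4(r-2)=(r+2)^2-4(r-1)t .
\]
As $(r+2)^2\ge6(r+1)$ for $r\ge3$, this gives \eqref{claim}.

Suppose now that $k=1$ and $r\ge11$. Then $t<\kappa_1$, and $-U_i=w_i\phi_i$ with $w_i=1+1/\kappa_i$ and $\phi_i=rt/(1-t/\kappa_i)\ge rt$. Both $w_i$ and $\phi_i$ decrease with $i$. The inequalities of Cauchy--Schwarz and Chebyshev give
\[
\frac{\sum w_i^2\phi_i^2}{\sum w_i^2}\ge\Big(\frac{\sum w_i^2\phi_i}{\sum w_i^2}\Big)^2\ge\Big(\frac{\sum w_i\phi_i}{\sum w_i}\Big)^2 .
\]
In terms of the elementary symmetric functions $e_j$ of the $w_i$, this says that
\[
\sum_iU_i^2\ge(1-2e_2/e_1^2)(r-1)^2(1-t)^2 .
\]
Since $q=y_1x\prod_i(1-x+w_ix)$, equation \eqref{y} gives $y_2/y_1=3+e_1$ and $y_3/y_1=6+4e_1+e_2$. By the inequality of arithmetic and geometric means and the convexity of $s^{-2}$,
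\[
\frac{6+4e_1+e_2}{(3+e_1)^2}=\frac{y_1y_3}{y_2^2}=\prod_{s=2r}^{3r}\Big(1-\frac{r^2}{s^2}\Big)\le\Big(\frac{21}{25}\Big)^{r+1}<\frac18 .
\]
Hence $8e_2<e_1^2$. Moreover $3+e_1=y_2/y_1\ge(3/2)^{r+1}>103$ and $rte_1\le-\sum_iU_i<r$, so $t<1/100$. Therefore $\sum_iU_i^2\ge0.73(r-1)^2\ge6(r+1)$, and \eqref{claim} is proved.

By \eqref{Pq} and \eqref{claim},
\[
-(r+2)(r+3)\frac{P(-t)}{q(-t)}\ge(r+2)(r+3)t-6(r+1)t^2\ge(r+2)(r+3)\,t(1-t).
\]
Let $\lambda=-\wh q$. By \eqref{p12} we have $\wh p_1=-\lambda$, $\wh p_2=\wh p_{r+1}=t\lambda$ and $\wh p_{r+2}=-t^2\lambda$. Here $\lambda>0$, because $\wh p_2\ge0$ and $q(-t)\ne0$. With $W=\wh p_3+\dots+\wh p_r$, we obtain
\[
\wh P=W-(1-t)^2\lambda\ge t(1-t)\lambda\ge0 ,
\]
and so $W\ge(1-t)\lambda$. Lemma \ref{absorb} gives $\wh L\ge-t\,\wh p_3\ge-tW$. It follows that $\wh P+\wh L\ge(1-t)\big(W-(1-t)\lambda\big)\ge0$.
\end{proof}

For small $r$ the value $P(-\sigma_1)$ can be negative, so we replace $\sigma_1$ by another point.

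\begin{lem}\label{small}
Let $n=r+3$ and $2\le r\le10$. There is a number $\tau$ with $0<\tau<\min(1,\sigma_2)$ such that the following polynomials are nonnegative at $-\tau$: the sum $P+L$, all $P_m$ with $2\le m\le n$, and all $\tr{a,b,c}$ with $a+b+c=n$, $2\le a\le r+1$ and $c\ge1$.
\end{lem}

\begin{proof}
Let $-\eta$ be the largest negative zero of $p_1$. The polynomial $p_1/x$ has $r\ge2$ zeros, all negative, so
\[
\frac1\eta<\rho:=\frac{[x^2]p_1}{[x]p_1}=\binom{3r+1}{r+2}\Big/\binom{2r+1}{r+2}-(r+3).
\]
Take $\tau=1/\xi$, with $\xi$ as in the table below, and write $G^*=\xi^2G(-1/\xi)$. The values of $\xi$ are exact. The other entries are rational numbers, rounded to one decimal, obtained by substitution in $\rho$ and in
\[
S=\E(zA^{n-1}B),\quad Q=\E(zA^2B^{n-2}),\quad P=\E\big((z+\dots+z^{n-1})A^n\big),\quad L=\E(B^n).
\]
\[
\begin{array}{r|r|r|r|r|r|r}
r&\xi&\rho&S^*&Q^*&P^*&L^*\\\hline
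2&2&2.0&3.5&0.5&2.5&0.0\\
3&7&6.0&22.4&1.0&21.0&-1.8\\
4&16&13.4&122.1&1.2&101.8&-8.6\\
5&33&26.7&544.8&2.5&153.3&-31.5\\
6&62&49.7&2602.9&1.4&434.7&-118.7\\
7&112.94&89.4&11456.8&0.1&535.1&-443.3\\
8&201&157.1&47862.6&4.7&13497.8&-1672.4\\
9&353&272.1&165091.3&119.8&193226.4&-6338.2\\
10&610&467.1&744276.8&212.7&3955212.3&-24586.3
\end{array}
\]
For $r=2$ we have $\rho=2$ exactly. The tightest case is $r=7$, where
\begin{align*}
S&=2002x+270907x^2+3881227x^3+13140267x^4+\cdots,\\
Q&=2002x^2+249914x^3+2741466x^4+5770548x^5+\cdots,\\
P&=8008x+1062985x^2+18622009x^3+88761001x^4+146274457x^5+\cdots,\\
L&=715x^2+147940x^3+1972630x^4+4395456x^5+\cdots .
\end{align*}
The omitted coefficients follow by symmetry, about $9/2$ for $S$ and about $5$ for the others.

In every row $\xi\ge\max(r,\rho)$, and $S$, $Q$, $P$ and $P+L$ are positive at $-\tau$. In particular $\sigma_1<\tau<\eta$.

Let $G=\tr{a,b,c}$ be as in the statement. Lemma \ref{sandwich} gives $S\sep G\sep\tr{2,0,r+1}=xp_1$. Hence the two largest zeros of $G$ are at least $-\sigma_1$, and its other zeros are at most $-\eta$. So $G(-\tau)>0$. The case $G=S$ shows that $\sigma_2\ge\eta>\tau$.

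Finally, let $2\le m\le n-1$. By \eqref{mix}, at $x=-\tau$ we have
\[
P_m=(1+\tau)^{m-2}Q+\sum_{i=1}^{m-2}\Big(1-\binom{m-2}{i}\tau^i\Big)\tr{i+1,n-m,m-1-i}.
\]
Since $\binom{m-2}i\tau^i\le(r\tau)^i\le1$, every term is nonnegative.
\end{proof}

The last lemma gives the obstruction for smaller $r$.

\begin{lem}\label{incompatible}
If $2\le r\le n-4$, then some nonnegative linear combination of $P$ and $Q$ is not real-rooted.
\end{lem}

\begin{proof}
Suppose otherwise. We use the following result of Chudnovsky and Seymour \cite[Section 3]{CS}. If two polynomials have positive leading coefficients and all their nonnegative combinations are real-rooted, then their numbers of zeros in any interval $[s,\infty)$, counted with multiplicity, differ by at most one. We have
\[
P=(1-x)^n\sum_{i\ge1}\Big[\binom{ri+n-1}{n}-\binom{ri}{n}\Big]x^i,\qquad
Q=\E\Big(\frac{z^{n-1}(1-z^r)^2(1-z^{r-1})^{n-2}}{(1-z)^n}\Big).
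\]
Thus $0$ is a simple zero of $P$. If $n\ge2r+2$, then $x^3$ divides $Q$, a contradiction.

So $r+4\le n\le2r+1$. Write $P=\sum a_ix^i$ and $Q=\sum b_ix^i$. Then $b_0=b_1=0$ and
\[
b_2=\binom{2r}{n-1},\qquad b_3=\binom{3r}{n-1}-2\binom{2r}{n-1}-(n-2)\binom{2r+1}{n-1}.
\]
By the quoted result, the $i$th largest negative zero of $P$ is at least that of $Q$ for each $i$. Summing the reciprocals of the zeros gives
\begin{equation}\label{ratio}
b_3/b_2\le a_2/a_1 .
\end{equation}
Put $d=2r+2-n$, $X=\prod_{s=d}^{2r}(1+r/s)$ and $Y=\prod_{s=r}^{r+n-1}(1+r/s)$. Then
\[
\frac{b_3}{b_2}=X-n-\frac{(n-1)(n-2)}d,\qquad \frac{a_2}{a_1}\le Y-n .
\]
With $k=n-r\ge4$, we have
\[
\frac XY=\frac{\prod_{s=d}^{r-1}(1+r/s)}{\prod_{s=2r+1}^{2r+k-1}(1+r/s)}>\Big(1+\frac rd\Big)2^{k-3}\Big(\frac23\Big)^{k-1}\ge\frac{16}{27}\Big(1+\frac rd\Big).
\]
Hence $27d(X-Y)>(16r-11d)Y\ge(5n+2)Y$. This contradicts \eqref{ratio} once we know that
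\[
(5n+2)Y\ge27(n-1)(n-2).
\]
The function $\log(1+r/s)$ is convex, and the mean of the indices $s$ in $Y$ is at most $2r$. So $Y\ge(3/2)^n$, which suffices for $n\ge9$. The remaining pairs are $(n,r)=(7,3)$ and $(8,4)$. There $Y=22$ and $Y=39$, and the inequality reads $814\ge810$ and $1638\ge1134$.
\end{proof}

We can now combine these results.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f=\ell_V(\Gr,x)$. If $n\le3$, then by symmetry $f$ is a scalar multiple of $x$ or of $x(1+x)$. If $n\ge4$ and $r=1$, then the stellar subdivision of $2^V$ gives $f=x+\dots+x^{n-1}$, which is not real-rooted. From now on, let $n\ge4$ and $r\ge2$.

\emph{Necessity.} Let $r\le n-4$. Subdivide one edge of $2^V$ by $N$ new vertices and take the join with the opposite face. Then perform $M$ successive stellar subdivisions of facets. In the resulting triangulation, the edge has local $h$-polynomial $Nx$, the face $V$ has $M(x+\dots+x^{n-1})$, and every other nonempty face has $0$. By \eqref{expand},
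\[
f=L+MP+NQ .
\]
Every nonnegative combination of $P$ and $Q$ is a limit of scalar multiples of such polynomials. By Lemma \ref{incompatible}, $f$ is not real-rooted for some $M$ and $N$.

\emph{Sufficiency.} Let $r\ge n-3$. By Theorem \ref{degree} we may assume that $\deg h(\Gamma,x)>r$, which forces $n\in\{r+2,r+3\}$. We verify the hypothesis of Lemma \ref{signs} in three cases. Fix $t=\sigma_k\le1$.

\emph{Case 1: $n=r+2$.} Here $c_{n,1}\ge1$, so $c_{n,2}\ge1$ by Theorem \ref{lower}(a). Every summand of \eqref{expand} other than $L$ is covered by \eqref{good}. Hence $\wh f\ge\wh L+\wh p_2\ge0$ by Lemma \ref{absorb}.

\emph{Case 2: $n=r+3$ and $c_{n,1}=0$.} Again \eqref{good} covers every nonzero summand other than $L$. Since $\deg h(\Gamma,x)=n-2$, we have $c_{n-1,1}\ge1$ or $c_{n,2}\ge1$. By Theorem \ref{lower}, $c_{n-1,2}\ge1$ or $c_{n,3}\ge1$. So $\tr{r,1,2}$ or $p_3$ occurs in \eqref{expand} with coefficient at least one. By \eqref{mix}, either of them contributes at least $\wh p_3/(1+t)$ to $\wh f$. Hence $\wh f\ge0$ by Lemma \ref{absorb}.

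In both cases Lemma \ref{signs} applies with $t_k=\sigma_k$.

\emph{Case 3: $n=r+3$ and $c_{n,1}\ge1$.} Rewrite \eqref{expand} as
\[
f=(P+L)+(c_{n,1}-1)P+\sum_{m=2}^{n-1}c_{m,1}P_m+\sum_{m=4}^n\sum_{j=2}^{m-2}(c_{m,j}-c_{m,1})\tr{m-j,n-m,j}.
\]
All coefficients are nonnegative by Theorem \ref{lower}(a), applied to each $\Gamma_F$. By Theorem \ref{key} and \eqref{good}, we have $\wh f\ge0$ if $k\ge2$ or $r\ge11$. For $r\ge11$, Lemma \ref{signs} therefore applies with $t_k=\sigma_k$. For $r\le10$, Lemma \ref{small} gives $f(-\tau)\ge0$, and Lemma \ref{signs} applies after $\sigma_1$ and $\sigma_{n-3}$ are replaced by $\tau$ and $1/\tau$.
\end{proof}

\end{document}
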